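\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{teo}{Main Theorem}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{notation}{Notation}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\FF}{\mathcal F}
\newcommand{\LL}{\mathcal L}
\newcommand{\pp}{\mathfrak p}
\newcommand{\acfp}{\mathsf{ACFP}}
\renewcommand{\phi}{\varphi}

\begin{document}

\title{Noetherian pairs and difference equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Model Theory, Noetherianity, Pairs of fields, Difference fields}
\subjclass{03C45, 12H10}

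\begin{abstract}
  A theory is Noetherian if its definable sets are Boolean
  combinations of instances of formulae from a family with the
  descending chain condition. Martin-Pizarro and Ziegler proved that
  proper pairs of algebraically closed fields are Noetherian with
  respect to tame formulae. We give a short self-contained proof,
  uniform in the characteristic: the small field is the fixed field of
  an automorphism, and this turns every tame formula into a system of
  difference equations.
\end{abstract}

\maketitle

\section{Introduction}

Let $T$ be a first-order theory and $\FF$ a family of partitioned
formulae which, up to equivalence, contains $\top$ and is closed under
finite conjunctions. Following Martin-Pizarro and Ziegler
\cite{MPZ24}, call $T$ \emph{Noetherian} with respect to $\FF$ if two
conditions hold. First, each formula $\theta(x;y)$ is equivalent
modulo $T$ to a Boolean combination of formulae $\phi(x;y)$ from
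$\FF$. Second, for every model $M$ and every $n$, the subsets of $M^n$
defined by instances of formulae from $\FF$ satisfy the descending
chain condition (DCC). An equivalent notion is due to Hoffmann and
Kowalski \cite{HK23}.

For proper pairs $E\subsetneq K$ of algebraically closed fields, the
first condition was established in \cite{MPZ20} for the family of
\emph{tame formulae} (Definition \ref{D:tame}). In characteristic $0$,
the second has a transparent explanation, due to G\"unayd{\i}n
\cite{aG17} (see also \cite{MPZ20}): the field $E$ is the field of
constants of a derivation, and the relevant sets are Kolchin closed.
In positive characteristic the Kolchin topology is not Noetherian, and
the DCC was obtained in \cite{MPZ24} by other means. There one shows
that every type contains a minimal tame formula, working over a
$\lambda$-closed field of parameters $k$. The first proof
\cite[Proposition 4.1]{MPZ24} follows a Gr\"obner basis over the
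compositum $E\cdot k$ through specialisations of its coefficients, and
the second \cite[Section 6]{MPZ24} uses Hilbert schemes. Both rely on
a description from \cite{MPZ20} of the traces of tame formulae on $E$.

The point of this note is that the transparent explanation works in
all characteristics, once the derivation is replaced by an
automorphism. This gives a simpler proof of the following result.

\begin{teo}\textup{(}Corollary \ref{C:main}, first proved in
  \cite{MPZ24}\textup{)}~
  In every characteristic, proper pairs of algebraically closed fields
  are Noetherian with respect to tame formulae.
\end{teo}

The proof of the DCC consists of three short steps. Shifting a
transcendence basis gives an automorphism $\sigma$ of an extension of
$K$ with fixed field $E$. Tame sets are then zero sets of difference
polynomials in $\sigma$. Such zero sets have the DCC in any
characteristic. No types, $\lambda$-functions or Gr\"obner bases
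occur, and the only algebraic geometry we quote is the Nullstellensatz
and the completeness of projective space. Each ingredient is
classical, but we know of no earlier use of an automorphism for this
problem. Unlike \cite{MPZ24}, we do not describe the minimal tame
formula of a type.

The note is organised as follows. Section \ref{S:diff} proves the DCC
for difference equations. Section \ref{S:pairs} introduces tame
formulae and reproves the first of the two conditions above. That part
is quoted from \cite{MPZ20} in \cite{MPZ24}; it is included only to
keep the proof self-contained and plays no role in the DCC. Section
\ref{S:proof} contains the reduction to difference equations and the
proof of the Main Theorem.

\section{Difference equations and chain conditions}\label{S:diff}

Fix a field $L$, an automorphism $\sigma$ of $L$ and an integer $n\ge
1$.

\begin{notation}
  A \emph{difference polynomial} is an element $f$ of
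  $L[U_0,U_1,\dotsc]$. Its value at a point $a$ of $L^n$ is
  \[ f[a]=f\bigl(a,\sigma(a),\sigma^2(a),\dotsc\bigr),\]
  where the $n$-tuples $\sigma^s(a)$ are concatenated. We extend
  $\sigma$ to an endomorphism of $L[U_0,U_1,\dotsc]$ by
  $\sigma(U_j)=U_{j+n}$. Then $\sigma(f)[a]=\sigma(f[a])$, so $f$ and
  $\sigma(f)$ vanish at the same points.
\end{notation}

\begin{definition}
  A subset of $L^n$ is \emph{$\sigma$-closed} if it is the common zero
  set of a (possibly infinite) collection of difference polynomials.
\end{definition}

The next result is a consequence of the basis theorem of Ritt and
Raudenbush \cite{RR39} (see \cite[Theorem 2.5.11]{aL08}), but it can
be proved directly in a few lines. We combine one step of Ritt's
reduction with a minimal choice of polynomials, in the spirit of
Sarges' proof of Hilbert's basis theorem \cite{hS76}. An ultrafilter
is attached to a descending chain in a similar way in \cite[Lemma
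2.2]{MPZ24}.

\begin{prop}\label{P:dcc}
  The $\sigma$-closed subsets of $L^n$ have the DCC.
\end{prop}

\begin{proof}
  A non-constant difference polynomial can be written as
  $f=hU_j^d+r$, where $U_j$ is the last variable occurring in $f$, the
  polynomial $h\ne0$ does not involve $U_j$, and $r$ has degree less
  than $d$ in $U_j$. Call $(j,d)$ the \emph{rank} of $f$. Order ranks
  lexicographically, and give the constants a rank below all others.
  This is a well-order, and $h$ and $r$ have smaller rank than $f$.

  Suppose that $C_0\supsetneq C_1\supsetneq\dotsb$ are
  $\sigma$-closed, and pick $a_i$ in $C_i\setminus C_{i+1}$. The words
  \emph{almost all} will refer to a fixed non-principal ultrafilter on
  $\N$. The set
  \[ \pp=\{f\mid f[a_k]=0\text{ for almost all }k\}\]
  is an ideal with $\sigma(\pp)\subset\pp$. For each $i$, some element
  of $\pp$ does not vanish at $a_i$, namely one of the polynomials
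  defining $C_{i+1}$. Let $f_i$ be such an element of least rank. It
  is not constant, so write $f_i=h_iU_{j_i}^{d_i}+r_i$ as above. Then
  $h_i\notin\pp$. Indeed, otherwise both $h_i$ and $r_i$ would lie in
  $\pp$, so they would vanish at $a_i$ by minimality, and so would
  $f_i$.

  The residue of $j_k$ modulo $n$ is the same for almost all $k$. Each
  of the sequences $(j_k)$ and $(d_k)$ either is constant for almost
  all $k$, or exceeds any given bound for almost all $k$. Hence there
  is an index $i$ such that almost all $k$ satisfy
  \[ j_k\equiv j_i \pmod n,\qquad j_k\ge j_i\qquad\text{and}\qquad
  d_k\ge d_i.\]
  Since $f_i\in\pp$ and $h_i\notin\pp$, we can choose such a $k$ with
  $f_i[a_k]=0$ and $h_i[a_k]\ne0$. Write $j_k=j_i+sn$ and set
  \[ g=\sigma^s(h_i)\,f_k-h_k\,U_{j_k}^{d_k-d_i}\,\sigma^s(f_i)\in\pp.\]
  The terms in $U_{j_k}^{d_k}$ cancel, so $g$ has smaller rank than
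  $f_k$. However, $g[a_k]=\sigma^s(h_i[a_k])\,f_k[a_k]\ne0$, which
  contradicts the choice of $f_k$.
\end{proof}

\section{Pairs of fields and tame formulae}\label{S:pairs}

Let $\LL_P$ be the language of rings with an additional unary
predicate $P$. The models of the $\LL_P$-theory $\acfp$ are the pairs
$(K,E)$ of algebraically closed fields with $E=P(K)\subsetneq K$. The
characteristic is not specified. Nothing in this section is new: the
results are from \cite[Section 6]{MPZ20}, and the method of building
an isomorphism of pairs goes back to Keisler \cite{jK64} (see also
\cite{fD12}).

\begin{definition}\label{D:tame}\textup{(}\cite[Definition
    6.3]{MPZ20}\textup{)}~
  A formula $\phi(x)$ is \emph{tame} if it has the shape
  \[ \exists\,\zeta\in P^r\,\Bigl(\zeta\ne0\;\land\;
  \bigwedge_{j=1}^m q_j(x,\zeta)=0\Bigr),\]
  where each $q_j\in\Z[X,Z]$ is homogeneous in $Z$. We allow any
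  partition of the free variables. A \emph{tame set} of the pair
  $(K,E)$ is a subset of some $K^n$ defined by an instance of a tame
  formula, that is, by a formula as above with the $q_j$ in $K[X,Z]$.
\end{definition}

\begin{remark}\label{R:conj}
  Up to equivalence, the formula $\top$ is tame (take $q_1=0$), and so
  is the conjunction of two tame formulae. Indeed, suppose that they
  are given by the systems $q(x,\zeta)=0$ and $q'(x,\xi)=0$. Their
  conjunction holds if and only if there is a non-zero matrix over $P$
  all of whose columns solve the first system and all of whose rows
  solve the second. For one direction take the matrix
  $(\zeta_u\xi_v)_{u,v}$. For the other take a non-zero column and a
  non-zero row.
\end{remark}

\begin{prop}\label{P:boolean}
  Modulo $\acfp$, each formula $\theta(x)$ is equivalent to a Boolean
  combination of tame formulae in the variables $x$.
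\end{prop}

\begin{proof}
  By compactness, it is enough to show that tuples $a$ in $(K,E)$ and
  $a'$ in $(K',E')$ which satisfy the same tame formulae have the same
  type. If $t\in K\setminus E$, then $t,t^D,t^{D^2},\dotsc$ satisfy no
  non-trivial polynomial over $E$ of degree less than $D$. By
  compactness and L\"owenheim--Skolem, we may therefore assume that
  $|K|=|E|=\operatorname{tr}(K/E)=\aleph_1$, and likewise for
  $(K',E')$. We will construct an isomorphism of pairs mapping $a$ to
  $a'$.

  Choose a set $B$ of monomials in $x$ whose values at $a$ form an
  $E$-basis of $E[a]$. Linear dependence of monomials over $P$ is a
  tame condition, so their values at $a'$ form an $E'$-basis of
  $E'[a']$. For every monomial $N$, write
  \[ N(a)=\sum_{M\in B}e_{N,M}\,M(a)\qquad\text{and}\qquad
  N(a')=\sum_{M\in B}e'_{N,M}\,M(a'),\]
  with $e_{N,M}$ in $E$ and $e'_{N,M}$ in $E'$.

  We claim that the countable families $e$ and $e'$ satisfy the same
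  polynomial equations over $\Z$. Suppose that $f(e)=0$. Choose finite
  sets $S$ of monomials and $B_0\subset B$ such that the variables of
  $f$ are indexed in $S\times B_0$, and $e_{N,M}=0$ whenever $N\in S$
  and $M\notin B_0$. If $\tilde f$ is the homogenisation of $f$, then
  $a$ satisfies the tame formula
  \[ \exists\,(\xi,\zeta)\in P\,\Bigl((\xi,\zeta)\ne0\land
  \tilde f(\xi,\zeta)=0\land\bigwedge_{N\in S}
  \xi\,N(x)=\sum_{M\in B_0}\zeta_{N,M}\,M(x)\Bigr),\]
  and hence so does $a'$. By linear independence, a witness for $a'$
  has $\xi\ne0$ and $\zeta_{N,M}=\xi\,e'_{N,M}$. Thus $f(e')=0$, and
  the claim follows by symmetry.

  By the claim, the map $e\mapsto e'$ induces an isomorphism between
  countable subfields of $E$ and $E'$ (constant polynomials $f$ take
  care of the characteristic). It extends to an isomorphism $\tau\colon
  E\to E'$, as $|E|=|E'|=\aleph_1$. The $\tau$-semilinear bijection
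  $E[a]\to E'[a']$ which matches the two bases sends $N(a)$ to $N(a')$
  for every monomial $N$. It is therefore a ring isomorphism which
  extends $\tau$ and maps $a$ to $a'$. Finally, it extends to an
  isomorphism $K\to K'$, because
  $\operatorname{tr}(K/E(a))=\operatorname{tr}(K'/E'(a'))=\aleph_1$.
\end{proof}

\section{A proof of the Noetherianity of $\acfp$ by
  automorphisms}\label{S:proof}

We will use the completeness of projective space in the following
form.

\begin{fact}\label{F:elim}\textup{(}\cite[Theorem 14.1]{dE95}\textup{)}~
  Let $L$ be algebraically closed, and let $p_1,\dotsc,p_l\in L[Y,Z]$
  be homogeneous in $Z$. The tuples $y$ in $L^{|Y|}$ for which
  $p_1(y,Z),\dotsc,p_l(y,Z)$ have a common non-trivial zero in $L$
  form a Zariski closed set.
\end{fact}

The first lemma is folklore.

\begin{lemma}\label{L:shift}
  For every model $(K,E)$ of $\acfp$, there are an algebraically
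  closed field $L\supset K$ and an automorphism $\sigma$ of $L$ whose
  fixed field is exactly $E$.
\end{lemma}

\begin{proof}
  Let $(t_{i,0})_{i\in I}$ be a transcendence basis of $K$ over $E$.
  Adjoin to $K$ new indeterminates $t_{i,s}$, for $i\in I$ and $0\ne
  s\in\Z$, and let $L$ be the algebraic closure of the resulting
  field. The $t_{i,s}$ with $s\in\Z$ form a transcendence basis of $L$
  over $E$, so $t_{i,s}\mapsto t_{i,s+1}$ extends to an automorphism
  $\sigma$ of $L$ over $E$.

  Suppose that $\sigma(c)=c$. The element $c$ is algebraic over $E(A)$
  for some finite subset $A$ of the basis, and hence over
  $E(\sigma^s(A))$ for all $s$. For large $s$, the sets $A$ and
  $\sigma^s(A)$ are disjoint, so they are algebraically independent
  over $E$. Thus $c$ is algebraic over $E$, that is, it lies in $E$.
\end{proof}

The following proposition replaces the Wronskian criterion used in
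characteristic~$0$. For a single linear form in $Z$, it amounts to the
classical test for linear dependence over a fixed field by the Casorati
determinant.

\begin{prop}\label{P:closed}
  Let $(L,E)$ be a model of $\acfp$ such that $E$ is the fixed field
  of an automorphism $\sigma$ of $L$. Then every tame subset of $L^n$
  is $\sigma$-closed.
\end{prop}

\begin{proof}
  Let the tame set $C$ be given by $q_1,\dotsc,q_m\in L[X,Z]$. Letting
  $\sigma$ act on $L[Z]$ through the coefficients, define $C_N$ as the
  set of those $a$ in $L^n$ for which the forms
  \begin{equation}\label{E:forms}
    \sigma^s\bigl(q_j(a,Z)\bigr),\qquad 1\le j\le m,\quad 0\le s\le N,
    \tag{$\ast$}
  \end{equation}
  have a common non-trivial zero in $L$. The coefficients of these
  forms are fixed polynomials over $L$ in
  $a,\sigma(a),\dotsc,\sigma^N(a)$, so $C_N$ is $\sigma$-closed by
  Fact \ref{F:elim}. It suffices to show that $C=\bigcap_N C_N$.

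  A zero of $q_j(a,Z)$ with coordinates in $E$ is fixed by $\sigma$,
  so it is a zero of every $\sigma^s(q_j(a,Z))$. Thus $C\subset C_N$
  for all $N$.

  Conversely, let $a$ lie in every $C_N$, and let $V\subset L[Z]$ be
  the $L$-linear span of all the forms $\sigma^s(q_j(a,Z))$ with
  $s\ge0$. Clearly $\sigma(V)\subset V$. The degrees are bounded, so
  $V$ has finite dimension and is spanned by the forms \eqref{E:forms}
  for some $N$. Hence the elements of $V$ have a common non-trivial
  zero in $L$.

  Take a basis $v_1,\dotsc,v_d$ of $V$ in reduced echelon form: there
  are monomials $M_1,\dotsc,M_d$ such that the coefficient of $M_k$ in
  $v_i$ is $\delta_{ik}$. No $M_k$ occurs in the element
  $\sigma(v_i)-v_i$ of $V$, so this element is $0$. Therefore all
  $v_i$ have coefficients in $E$. As $E$ is algebraically closed, the
  Nullstellensatz provides a common non-trivial zero of the $v_i$ in
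  $E$. It is a zero of each $q_j(a,Z)$, so $a$ lies in $C$.
\end{proof}

\begin{theorem}\label{T:dcc}
  In every model $(K,E)$ of $\acfp$, the tame subsets of $K^n$ have
  the DCC.
\end{theorem}

\begin{proof}
  Let $C_0\supset C_1\supset\dotsb$ be tame subsets of $K^n$, and
  choose $L$ and $\sigma$ as in Lemma \ref{L:shift}. The polynomials
  defining $C_i$ also define a tame set $D_i$ of the pair $(L,E)$.
  Since the witnesses range over the same field $E$ in both pairs, we
  have $C_i=D_i\cap K^n$. The sets $D_0\cap\dotsb\cap D_i$ are
  $\sigma$-closed by Proposition \ref{P:closed}, so they stabilise by
  Proposition \ref{P:dcc}. Their traces on $K^n$ are the sets $C_i$,
  which therefore stabilise too.
\end{proof}

Together with Remark \ref{R:conj} and Proposition \ref{P:boolean},
this proves the Main Theorem.

\begin{cor}\label{C:main}
  The family of tame formulae witnesses that $\acfp$ is
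  Noetherian.\qed
\end{cor}

\end{document}
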